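\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\hc}{\mathsf{hc}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\pin}{\mathsf{pin}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\FG}{\mathbb{F}}
\newcommand{\ptime}{\textsc{PTime}}
\newcommand{\inter}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\epsilon}

\title{Streamability and Sequentializability of\\ Nested Word Transductions in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-pass evaluation of functional visibly pushdown transducers (VPTs). Filiot, Gauwin, Reynier and Servais showed that one can decide in \textsc{coNPTime} whether the memory needed is bounded in terms of the height of the input (HBM), or of its current height (OBM), and that quadratic memory suffices in the second case. They left open whether one can decide if a VPT is equivalent to a deterministic one. We solve this problem by means of a new twinning property, and we prove that all three decision problems are \ptime-complete. We also show that every OBM transduction defined by a VPT can be evaluated with memory linear in the current height, which is optimal.
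\end{abstract}

\section*{Introduction}

A program that transforms a stream has to store whatever it cannot yet output. When the stream is a \emph{nested word}~\cite{AM09}, such as an XML document, a natural goal is to bound this storage in terms of the nesting depth, whatever the length of the stream. \emph{Visibly pushdown transducers} (VPTs) describe transformations of nested words. They may be non-deterministic, so that the output attached to a prefix may depend on the rest of the input, and the goal is not always attainable.

Filiot, Gauwin, Reynier and Servais~\cite{FGRS} organized functional VPT-transductions into a hierarchy
\[
\text{BM}\subsetneq\text{sequentializable}\subsetneq\text{OBM}\subsetneq\text{HBM}.
\]
The classes BM, OBM and HBM require the memory to be bounded by a constant, by a function of the current height, and by a function of the height of the input, respectively. Sequentializable transductions are those computed by deterministic VPTs, which use just a stack and constant time per input symbol. The main theorems of~\cite{FGRS} place membership in BM, OBM and HBM in \textsc{coNPTime}, and evaluate OBM transductions in space quadratic in the current height. The decidability of the remaining class is posed there as an open problem. To our knowledge, these bounds have not been improved and the problem has remained open.

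\subsection*{Contributions}
First, we evaluate every OBM VPT-transduction in space \emph{linear} in the current height (Theorem~\ref{thm:linear}). This is optimal. The algorithm does not store candidate outputs. It stores a short input word that has the same effect as the prefix read so far.

Second, we prove that membership in BM, OBM and HBM is \ptime-complete (Theorem~\ref{thm:ptime}). The tool is a polynomial-time test of whether a fixed free group equation holds throughout a context-free language.

Our main result is that \emph{sequentializability is decidable}, and is also \ptime-complete (Theorem~\ref{thm:seq}). The difficulty is that a deterministic VPT can move an unbounded amount of output from calls to returns. Hence two runs of a sequentializable VPT may disagree on arbitrarily many letters. We show that output can be moved in this way only where it is periodic, and we call \emph{rigid} the states where it is not. An \emph{ascending twinning property} expresses that the output produced on the way to a rigid state is, up to a bounded suffix, shared by all continuations of the input. A VPT is sequentializable exactly when it is OBM and has this property.

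\subsection*{Related Work}
For finite state transducers, sequentializability is characterized by Choffrut's twinning property~\cite{Cho77} and is decidable in \ptime~\cite{WK95,BCPS03}. Equivalence of deterministic VPTs~\cite{SLLN09} and functionality of VPTs~\cite{FRRST10} are in \ptime{} by Plandowski's theorem on morphism equivalence over context-free languages~\cite{Pla94}. Our Proposition~\ref{prop:eq} extends that theorem to arbitrary fixed equations. Its proof combines Plandowski's use of default derivations with the encoding of free groups by matrices, which was applied to transducers in~\cite{SMK18}.

States with periodic outputs are known to be central to the equivalence problem for linear tree-to-word transducers~\cite{BP16,LLS20}. In particular, \cite{LLS20} works with states whose outputs lie in one coset of a cyclic group; we need finite unions of such cosets. For transducers that output trees, the related problem of removing look-ahead has been solved for several subclasses~\cite{EMS16,MS20}.

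\section{Visibly Pushdown Transductions and Delays}

\subsection*{Words and nested words}
The alphabet $\Sigma$ is partitioned into call, return and internal symbols. \emph{Well-nested} words are generated by
\[
W\to\eps\mid aW\mid cWrW\qquad(a\text{ internal},\ c\text{ a call},\ r\text{ a return}).
\]
A prefix of a well-nested word is \emph{ascending}. It has a unique factorization $u=u_0c_1u_1\cdots c_nu_n$ into calls $c_j$ and well-nested words $u_j$, its \emph{blocks}. Its \emph{current height} is $\hc(u)=n$, and its \emph{height} is the largest current height of its prefixes.

For finite or infinite words, $x\preceq y$ means that $x$ is a prefix of $y$, and $x\wedge y$ is the longest common prefix. A word $z$ has \emph{period} $P$ if $z[j]=z[j+P]$ whenever both letters exist.

\subsection*{Delays and the free group}
The \emph{delay} $\Delta(x,y)$ is the pair obtained from $(x,y)$ by deleting the prefix $x\wedge y$ from both words. In the free group $\FG$ on $\Sigma$, the equality $\Delta(x,y)=\Delta(x',y')$ is equivalent to $x^{-1}y=x'^{-1}y'$. It therefore implies
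\begin{equation}\label{eq:delay}
|x|-|y|=|x'|-|y'|\quad\text{and}\quad \Delta(xs,yt)=\Delta(x's,y't)\ \text{ for all } s,t\in\Sigma^*.
\end{equation}
The group $\FG$ embeds in $SL_2(\mathbb Z)$, and the centralizer of each non-trivial element is cyclic~\cite{LS77}. Consequently, commuting non-trivial elements have the same centralizer, and elements with a common non-trivial power commute. Whether a word given by a straight-line program (a grammar generating a single word) equals $1$ in $\FG$ is decidable in \ptime~\cite{Loh06}. We recall the proof of another standard fact.

\begin{lem}\label{lem:omega}
Let $x,y\in\Sigma^*$ and $s,t\in\Sigma^+$. Then $xs^\omega=yt^\omega$ iff $xsx^{-1}$ and $yty^{-1}$ commute.
\end{lem}
\begin{proof}
Neither condition changes when $s$ and $t$ are replaced by positive powers, so assume $|s|=|t|$. If $xs^\omega=yt^\omega$ and, say, $y=xe$, then $se=et$, and the two conjugates are equal. Conversely, if they commute, they are powers of one element with the same non-zero exponent sum, so they are equal. The reduced forms of $xs^nx^{-1}=yt^ny^{-1}$ then converge both to $xs^\omega$ and to $yt^\omega$.
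\end{proof}

\subsection*{Visibly pushdown transducers}
A VPT $T$ has a finite set $Q$ of states, initial and final states, a finite stack alphabet, and finitely many transitions. A transition reads one symbol and outputs a word. It pushes one stack symbol on a call, pops one on a return, and ignores the stack on an internal symbol. We let $M\geq1$ bound the length of the output of a transition, and write $(p,\sigma)\xrightarrow{u/v}(q,\sigma')$ for a run with input $u$ and output $v$. A run on an ascending word does not depend on the stack it starts with.

A run is \emph{initial} if it starts in an initial state with the empty stack $\bot$. It is \emph{accepting} if it also ends in a final state with the empty stack. The accepting runs define a relation $\inter T$. If this relation is a partial function, $T$ is \emph{functional} (an fVPT). We denote its domain by $\Dom(T)$, and the set of prefixes of words of $\Dom(T)$ by $\Pre$. The VPT is \emph{reduced} if every initial run extends to an accepting one. An equivalent reduced VPT can be computed in \ptime~\cite{CRT15}.

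A \emph{sequential} VPT is a deterministic one that appends a word $\Psi(q)$ to its output when it accepts in state $q$. We call $T$ \emph{sequentializable} if some sequential VPT defines $\inter T$.

A set of words is \emph{regular} if a visibly pushdown automaton (VPA) accepts it by final state, pending calls being allowed. The regular sets are those definable in monadic second-order logic (MSO) with the order and the matching relation. They are closed under taking prefixes, and are accepted by deterministic VPAs~\cite{AM09}.

\subsection*{Memory classes and twinning properties}
A \emph{Turing transducer} is a deterministic Turing machine with a one-way input tape, a write-only one-way output tape, and a working tape on which space is measured. It must accept exactly the domain of the transduction it computes. A transduction is BM if it can be computed in constant space, and HBM if it can be computed in space bounded by a function of the height of the input. It is OBM if it can be computed so that the space used after each prefix $u$ is bounded by a function of $\hc(u)$.

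A \emph{matched pattern} is a pair of initial runs
\[
\begin{array}{l}
(i,\bot)\xrightarrow{u_1/v_1}(p,\sigma)\xrightarrow{u_2/v_2}(p,\sigma\sigma')\xrightarrow{u_3/v_3}(q,\sigma\sigma')\xrightarrow{u_4/v_4}(q,\sigma),\\[2pt]
(i',\bot)\xrightarrow{u_1/w_1}(p',\tau)\xrightarrow{u_2/w_2}(p',\tau\tau')\xrightarrow{u_3/w_3}(q',\tau\tau')\xrightarrow{u_4/w_4}(q',\tau),
\end{array}
\]
where $u_3$ and $u_2u_4$ are well-nested. A reduced fVPT has the \emph{matched twinning property} (MTP) if every matched pattern satisfies
\begin{equation}\label{eq:mtp}
\Delta(v_1v_3,w_1w_3)=\Delta(v_1v_2v_3v_4,w_1w_2w_3w_4).
\end{equation}
It has the \emph{horizontal twinning property} (HTP) if this holds whenever $u_3=u_4=\eps$.

\begin{thm}[{\cite[Sections 2, 4 and 5]{FGRS}}]\label{thm:fgrs}
Let $T$ be a reduced fVPT. Then $\inter T$ is HBM iff $T$ has the HTP, and OBM iff $T$ has the MTP. It is BM iff it is HBM and all words of $\Dom(T)$ have height at most $|Q|^2$; this height condition is decidable in \ptime.
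\end{thm}

Throughout, the constants hidden in $O(\cdot)$ depend only on the transducers under consideration.

\section{Online Evaluation in Linear Space}

In this section, $T$ is a reduced fVPT with the MTP.

\subsection{Shortening well-nested factors}
The following lemma adapts the pumping argument of~\cite[Section 5]{FGRS}. It treats several runs at once, and it preserves the set $R(w)$ of pairs $(p,q)$ such that $T$ has a run from $p$ to $q$ on the well-nested word $w$.

\begin{lem}\label{lem:short}
For every $k$ there is a constant $B_k$ with the following property. Consider at most $k$ runs on a well-nested word $w$, the $i$-th going from $p_i$ to $q_i$ with output $z_i$. There are a well-nested word $w'$ with $|w'|\le B_k$ and $R(w')=R(w)$, and runs on $w'$ from $p_i$ to $q_i$ with outputs $z_i'$, such that:
\begin{enumerate}
\item if two initial runs on a common word end in $p_i$ and $p_j$ with outputs $x$ and $y$, then $\Delta(xz_i,yz_j)=\Delta(xz'_i,yz'_j)$;
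\item if $|z_1|>|z_1'|$, then there are families of runs from $p_i$ to $q_i$ on a common well-nested word in which the first output is arbitrarily long.
\end{enumerate}
\end{lem}
\begin{proof}
Each nonterminal node of the derivation tree of $w$ spans a well-nested factor $t$. Label it by $R(t)$ and by the states of the given runs at both ends of $t$. There are boundedly many labels, and each node has at most two nonterminal children. So if $w$ is longer than some constant $B_k$, a label repeats on a branch.

This gives $w=s\,u_2u_3u_4\,s'$, where $u_2u_4\ne\eps$, and $u_3$ and $u_2u_3u_4$ are well-nested and have the same label. Delete $u_2$ and $u_4$ from $w$ and from all the runs. This preserves $R(w)$. By the MTP and~\eqref{eq:delay}, it preserves the delays in item~1. Repeat until the length is at most $B_k$. If $|z_1|>|z'_1|$, some deletion removed output from the first run. Iterating that pair $(u_2,u_4)$ instead of deleting it proves item~2.
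\end{proof}

We fix $K=MB_2$ for the rest of the paper.

\begin{lem}\label{lem:factor}
Let $w$ be well-nested. Consider two initial runs on $uw$, with outputs $x_1,x_2$ on $u$ and $z_1,z_2$ on $w$. Then $|z_1|$ and $|z_2|$ differ by at most $K$. If $|z_1|>K$, then
\[
|x_1z_1\wedge x_2z_2|\ge\min(|x_1z_1|,|x_2z_2|)-K.
\]
\end{lem}
\begin{proof}
Lemma~\ref{lem:short} gives $\Delta(x_1z_1,x_2z_2)=\Delta(x_1z_1',x_2z_2')$ with $|z_i'|\le K$. The first claim follows from~\eqref{eq:delay}. If $x_1$ and $x_2$ are incomparable for $\preceq$, this equality forces $z_1=z_1'$. So if $|z_1|>K$, some $x_i$ is a prefix of the other, and the $i$-th component of the delay has length at most $|z_i'|\le K$.
\end{proof}

\subsection{The evaluation algorithm}
For $u\in\Pre$, let $\lcp(u)$ be the longest common prefix of the outputs of the initial runs on $u$. Let $\Conf(u)$ be the set of triples $(q,\sigma,z)$ such that some initial run on $u$ ends in $(q,\sigma)$ with output $\lcp(u)z$. The set $\Conf(u)$ and a symbol $a$ determine whether $ua\in\Pre$. If so, they also determine $\Conf(ua)$ and $\lcp(u)^{-1}\lcp(ua)$.

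\begin{lem}\label{lem:rep}
Let $B=B_{|Q|^2}$. For every well-nested word $w$ there is a well-nested word $w'$ with $|w'|\le B$ such that $\Conf(uw')=\Conf(uw)$ whenever $uw\in\Pre$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:short} to one run for each pair in $R(w)$. Since $R(w')=R(w)$, the same configurations are reached on $uw$ and on $uw'$. As $T$ is reduced and functional, the output of an initial run is determined by its input and its last configuration. All these outputs are therefore obtained using only the chosen runs on $w$ and $w'$. By the lemma, the delay between the outputs attached to any two configurations is the same for $uw$ and for $uw'$. These delays determine $\Conf$: the part of an output $x$ that follows the common prefix is the longest first component of $\Delta(x,y)$, as $y$ ranges over all outputs.
\end{proof}

\begin{thm}\label{thm:linear}
Every OBM transduction defined by an fVPT is computed by a Turing transducer that uses space $O(\hc(u)+1)$ after each prefix $u$. There is such a transduction for which space $o(\hc(u))$ does not suffice.
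\end{thm}
\begin{proof}
By Theorem~\ref{thm:fgrs}, the transduction is defined by a reduced fVPT with the MTP. After reading $u\in\Pre$, the machine has output $\lcp(u)$. It stores a word $\hat u$ with $\Conf(\hat u)=\Conf(u)$ whose blocks have length at most $B$. Initially $\hat u=\eps$. On a symbol $a$, it proceeds as follows.
\begin{enumerate}
\item If there is no initial run on $\hat ua$, reject.
\item Output $\lcp(\hat u)^{-1}\lcp(\hat ua)$.
\item Store $\hat ua$, with its last block $w$ replaced by the word $w'$ of Lemma~\ref{lem:rep}. As $|w|\le 2B+2$, a finite table suffices for this.
\end{enumerate}
At the end of the input, it outputs $z$ and accepts if $(q,\bot,z)\in\Conf(\hat u)$ for a final state $q$. Otherwise it rejects.

Lemma~\ref{lem:rep} shows that the invariant is preserved. In particular $\hc(\hat u)=\hc(u)$, so $|\hat u|\le(B+1)(\hc(u)+1)$. Each step can be performed in space $O(|\hat u|+1)$ by enumerating the runs on $\hat u$ and $\hat ua$.

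For the lower bound, map every word $c_{i_1}\cdots c_{i_n}r_{i_n}\cdots r_{i_1}$ with $i_j\in\{1,2\}$ to $\eps$. The $2^n$ words of $n$ calls must lead to distinct configurations of the machine, so one of them requires space $\Omega(n)$.
\end{proof}

\section{Streamability in Polynomial Time}

\subsection{Equations on context-free languages}

\begin{prop}\label{prop:eq}
Fix a word $E$ over variables $X_1,\dots,X_r$ and their inverses. Given a context-free grammar $G$ over an alphabet $A$ and morphisms $h_1,\dots,h_r:A^*\to\Sigma^*$, one can decide in \ptime{} whether $E(h_1(\pi),\dots,h_r(\pi))=1$ in $\FG$ for all $\pi\in L(G)$.
\end{prop}
\begin{proof}
View $\FG$ as a subgroup of $SL_2(\mathbb Z)$. For $\pi\in A^*$, form the Kronecker product of the matrices $h_i(\pi)$, with one factor for each occurrence of $X_i^{\pm1}$ in $E$. Let $\mu(\pi)$ be its direct sum with the matrix $(1)$. Then $\mu$ is a morphism into the invertible matrices of order $2^{|E|}+1$. These lie in a rational vector space of constant dimension $d=(2^{|E|}+1)^2$. Inversion in $SL_2$ is linear in the entries. Hence there is a linear map $\Lambda$ such that $\pi$ satisfies the equation iff $\Lambda(\mu(\pi))=0$.

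The empty word satisfies the equation, so assume that $G$ is in Chomsky normal form and has no useless nonterminal. For each pair $(X,Y)$ such that $X\Rightarrow^*xYy$ for some terminal words $x,y$, choose one such pair of words and add the \emph{shortcut} rule $X\to xYy$. We can compute straight-line programs for $x$ and $y$ in polynomial time: follow a simple path from $X$ to $Y$, and expand the other nonterminals by fixed derivations of minimal height. The language is unchanged.

We claim that it suffices to test the derivation trees with at most $2d$ nonterminal nodes on each branch. Suppose the equation fails, and take a counterexample tree $t_0$ with the fewest rule applications. If it has a longer branch, write $t_0=C_1\cdots C_d[t]$, where each context $C_i$ uses at least two rules. Let $C_i'$ be the shortcut with the same root and hole as $C_i$, and put
\[
t_j=C'_1\cdots C'_jC_{j+1}\cdots C_d[t]\qquad(0\le j\le d).
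\]
We apply $\mu$ to trees through their yields. The $d+1$ matrices $\mu(t_j)$ are linearly dependent, so some $\mu(t_j)$ is a linear combination of the $\mu(t_i)$ with $i>j$. A context acts on matrices by an invertible linear map $Z\mapsto\mu(x)Z\mu(y)$. Undo the action of $C_1'\cdots C_j'$ and apply that of $C_1\cdots C_j$. This expresses $\mu(t_0)$ as a linear combination of the images of the trees
\[
C_1\cdots C_j\,C'_{j+1}\cdots C'_i\,C_{i+1}\cdots C_d[t]\qquad(i>j).
\]
These trees use fewer rules than $t_0$, so $\Lambda$ vanishes on their images. It then vanishes on $\mu(t_0)$, a contradiction.

The trees to be tested have a bounded number of nonterminal nodes, so there are polynomially many. Each test is a word problem in $\FG$ for a straight-line program of polynomial size.
\end{proof}

We also need the following standard variant of the Bellman--Ford algorithm.

\begin{lem}\label{lem:neg}
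Given a context-free grammar with integer weights on its terminals, one can decide in \ptime{} whether it generates a word of negative total weight.
\end{lem}
\begin{proof}
Take a grammar in Chomsky normal form with $n$ nonterminals, all useful. For $h\le n+1$, compute the least weight $m_h(X)$ of a tree with root $X$ and at most $h$ nonterminal nodes on each branch. The finite values have polynomially many bits. If $m_{n+1}=m_n$, these are the true minima. Otherwise, a smallest tree attaining some $m_{n+1}(X)<m_n(X)$ repeats a nonterminal on a branch. By minimality, the context between the two occurrences has negative weight. Iterating it gives a word of negative weight.
\end{proof}

\subsection{Deciding BM, OBM and HBM}

\begin{thm}\label{thm:ptime}
Given an fVPT $T$, deciding whether $\inter T$ is BM is \ptime-complete. The same holds for OBM and for HBM.
\end{thm}
\begin{proof}
Reduce $T$. Encode a matched pattern by the sequence of pairs of transitions of its two runs, each pair being tagged with the index $j$ of the factor $u_j$ being read. A pushdown automaton of polynomial size recognizes these encodings. It simulates both runs on a stack of pairs, remembers $p,p',q,q'$, and uses marks on the stack to check that $u_3$ and $u_2u_4$ are well-nested.

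The words $v_j$ and $w_j$ are images of the encoding under morphisms, and~\eqref{eq:mtp} is the fixed equation
\[
(v_1v_3)^{-1}w_1w_3=(v_1v_2v_3v_4)^{-1}w_1w_2w_3w_4.
\]
By Proposition~\ref{prop:eq}, the MTP is decidable in \ptime. So is the HTP, by forbidding the tags $3$ and $4$. Theorem~\ref{thm:fgrs} gives the three upper bounds.

For hardness we reduce from emptiness of context-free grammars, which is \ptime-complete. Given a grammar, one builds in logarithmic space an fVPT that maps $w\#e^nx$ to $x^n$. Here $w$ ranges over the well-nested encodings of derivation trees, $x\in\{a,b\}$, and $\#,e,a,b$ are fresh internal symbols. If the language is empty, so is the transduction, which is then BM. Otherwise, fix $w$. The height is then fixed, nothing can be output before $x$ is read, and $n$ has to be stored. So the transduction is not HBM.
\end{proof}

\section{Sequential Evaluation}

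In this section, $T$ is a reduced fVPT and $f=\inter T$. We assume $\Dom(T)\neq\emptyset$, the other case being trivial.

\subsection{Rigid states}

A language is \emph{almost periodic} if there is $P\ge1$ such that each of its words has period $P$ once its first $P$ and last $P$ letters are deleted. Any multiple of $P$ then has the same property. Thus almost periodic languages include the finite ones, and are closed under finite unions and under taking factors.

For $g,z\in\FG$, the language $\langle g\rangle z\cap\Sigma^*$ is almost periodic. Indeed, write $g=tst^{-1}$ with $s$ cyclically reduced. The reduced form of $g^nz$ is a factor of the reduced form of $s^n$, with a word of bounded length added at each end.

\begin{defi}
Let $\Out(p)$ be the set of outputs of the runs from state $p$ on well-nested words. The state $p$ is \emph{rigid} if $\Out(p)$ is not almost periodic. An initial run is \emph{anchored} if it is empty or ends in a rigid state.
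\end{defi}

\begin{lem}\label{lem:hered}
Let $v$ be ascending. If an initial run on $uv$ ends in a rigid state, then its state after $u$ is rigid. Hence the restriction to $u$ of an anchored run on $uv$ is anchored.
\end{lem}
\begin{proof}
Let $p$ and $p'$ be the states after $u$ and $uv$. Append to the run any run from $p'$ on a well-nested word. Since $T$ is reduced, the result can be continued until the pending calls of $v$ are closed. So every word of $\Out(p')$ is a factor of a word of $\Out(p)$.
\end{proof}

\subsection{Ascending twinning property (ATP)}

The MTP compares two runs that both return from a loop. The next property also constrains a run that only takes part in the ascent.

\begin{defi}
An \emph{ascending pattern} is a pair of initial runs
\[
\begin{array}{l}
(i,\bot)\xrightarrow{u_1/v_1}(p,\sigma)\xrightarrow{u_2/v_2}(p,\sigma\sigma'),\\[2pt]
(i',\bot)\xrightarrow{u_1/w_1}(p',\tau)\xrightarrow{u_2/w_2}(p',\tau\tau')\xrightarrow{u_3/w_3}(q',\tau\tau')\xrightarrow{u_4/w_4}(q',\tau),
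\end{array}
\]
where $p$ is rigid, and $u_3$ and $u_2u_4$ are well-nested. It is \emph{overtaking} if $|w_2|<|v_2|$. The transducer has the \emph{ascending twinning property} (ATP) if every ascending pattern with $v_2\ne\eps$ satisfies:
\begin{itemize}
\item[(A1)] $|v_2|\le|w_2w_4|$;
\item[(A2)] if $w_2\ne\eps$, then $w_1w_2^\omega=v_1v_2^\omega$;
\item[(A3)] if the pattern is overtaking, then $w_1w_3w_4^\omega=v_1v_2^\omega$.
\end{itemize}
\end{defi}

By (A1), an overtaking pattern has $w_4\neq\eps$. Using (A2) if $w_2\neq\eps$ and (A3) otherwise, the ATP gives
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}w_1w_2^nw_3w_4^n=v_1v_2^\omega\qquad\text{whenever } v_2\ne\eps.
\end{equation}

\begin{exa}
Let $T(\alpha,\beta;\alpha',\beta')$ map $c^n0r^n$ to $\alpha^n\beta^n$ and $c^n1r^n$ to $\alpha'^n\beta'^n$, where $0$ and $1$ are internal. It guesses the middle symbol, and outputs $\alpha$ or $\alpha'$ on each call and $\beta$ or $\beta'$ on each return. All these transducers have the MTP.

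The transducer $T(a,\eps;b,\eps)$ has no rigid state. Its two runs on $c^n$ disagree on every letter, yet it can be made sequential by moving the output to the returns. In $T(a,b;\eps,a)$ the first branch starts in a rigid state, and the ATP holds. Here one moves the output of the second branch to the calls. The transducers $T(aa,b;\eps,a)$, $T(a,b;b,a)$ and $T(aa,b;a,b)$ violate (A1), (A2) and (A3), respectively.
\end{exa}

\subsection{Deciding ATP}

Each language $\Out(p)$ has a context-free grammar of polynomial size. The next lemma therefore computes the rigid states.

\begin{lem}\label{lem:ap}
One can decide in \ptime{} whether a context-free grammar generates an almost periodic language.
\end{lem}
\begin{proof}
Take the grammar in Chomsky normal form, without useless nonterminals. In the yield of a derivation tree, surround the factor spanned by each node labelled $X$ with brackets $[_X$ and $]_X$. Let $\Pi([_X)$, respectively $\Pi(]_X)$, be the set of words $x$, respectively $y$, that occur in a derivation $X\Rightarrow^*xXy$ with $x,y$ terminal. Consider the following condition.
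\begin{quote}
$(*)$ If brackets $m$ and $m'$ occur in this order in a bracketed yield (possibly as the same occurrence), and $\beta$ is the terminal word between them, then $s$ commutes with $\beta t\beta^{-1}$ for all $s\in\Pi(m)$ and $t\in\Pi(m')$.
\end{quote}
For given $m,m'$, the words $s,\beta,t$ range independently over three languages with grammars of polynomial size. Concatenate these languages over disjoint copies of the alphabet. Proposition~\ref{prop:eq} then decides $(*)$ in \ptime. We show that $(*)$ is equivalent to almost periodicity.

Suppose the language is almost periodic with constant $P$, and let $s,t$ be non-empty. Let $n$ be a large multiple of $P$. At the nodes of $m$ and $m'$, insert $n$ copies of contexts that produce $s$ and $t$. The new yield has a factor $s^n\beta't^n$, where $\beta'$ is $\beta$ with at most two inserted factors, whose lengths are multiples of $P$. The word $s^{n-P}\beta't^{n-P}$ has period $P$. Deleting the inserted factors preserves this period. Comparing two factors of $s^{n-P}\beta t^{n-P}$ at distance $P|s||t|$ gives $s^{P|t|}\beta=\beta t^{P|s|}$. So $s$ and $\beta t\beta^{-1}$ have a common non-trivial power, and they commute.

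Conversely, assume $(*)$. Associate with a tree $\theta$ the elements $\alpha s\alpha^{-1}$, where $\alpha$ is the terminal word preceding an occurrence of a bracket $m$, and $s\in\Pi(m)\setminus\{\eps\}$. They commute pairwise. If there are any, they have a common cyclic centralizer $H(\theta)$.

Let $\theta'$ be obtained from $\theta$ by deleting a context $X\Rightarrow^+xXy$; note that $xy\neq\eps$. The yields are $z=\alpha x\beta y\gamma$ and $z'=\alpha\beta\gamma$, and
\[
z=(\alpha x\alpha^{-1})\cdot\big((\alpha\beta)y(\alpha\beta)^{-1}\big)\cdot z'\in H(\theta')z'.
\]
Moreover $H(\theta)=H(\theta')$. Indeed, the first factor is associated with both trees if $x\ne\eps$, and the second is if $x=\eps$. Repeated deletions end in one of the finitely many trees with no nonterminal repeated on a branch. So the language is contained in finitely many cosets of cyclic groups, and it is almost periodic.
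\end{proof}

\begin{prop}\label{prop:atp}
The ATP is decidable in \ptime.
\end{prop}
\begin{proof}
Compute the rigid states. As in the proof of Theorem~\ref{thm:ptime}, the ascending patterns with given states $(p,p',q')$ are encoded by a grammar of polynomial size. Lemma~\ref{lem:neg} decides (A1). It also finds the triples $(p,p',q')$ that admit an overtaking pattern. By Lemma~\ref{lem:omega}, (A2) says that $v_1v_2v_1^{-1}$ and $w_1w_2w_1^{-1}$ always commute, which Proposition~\ref{prop:eq} decides.

Assume (A1) and (A2). We claim that (A3) is equivalent to the following condition, which Proposition~\ref{prop:eq} also decides: in \emph{every} pattern whose triple admits an overtaking pattern, $v_1v_2v_1^{-1}$ commutes with $(w_1w_3)w_4(w_1w_3)^{-1}$.

This condition implies (A3) by Lemma~\ref{lem:omega}. Conversely, assume (A3), and take such a pattern with $v_2\neq\eps$ and $w_4\ne\eps$. We must show that $w_1w_3w_4^\omega=v_1v_2^\omega$. If $w_2=\eps$, this is (A3). Otherwise, build a new pattern from the runs on $u_1$, the loops of an overtaking pattern with the same triple, and the run on $u_2^nu_3u_4^n$ as its middle part. By (A3), all the words $w_1w_2^nw_3w_4^n$ are prefixes of one infinite word, which can only be $w_1w_2^\omega$. Hence $w_3w_4^\omega=w_2^\omega$, and (A2) concludes.
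\end{proof}

\subsection{Deciding sequentializability}

\begin{thm}\label{thm:seq}
A reduced fVPT is sequentializable iff it has both the MTP and the ATP. Deciding whether an fVPT is sequentializable is \ptime-complete.
\end{thm}
\begin{proof}
The equivalence is given by Propositions~\ref{prop:nec} and~\ref{prop:suf} below. After reducing the transducer, both properties are decidable in \ptime{} by Theorem~\ref{thm:ptime} and Proposition~\ref{prop:atp}. The reduction in Theorem~\ref{thm:ptime} proves hardness, since it produces a transduction that is either empty or not HBM.
\end{proof}

\begin{prop}\label{prop:nec}
If $T$ is sequentializable, then it has the MTP and the ATP.
\end{prop}
\begin{proof}
Let $S$ be a sequential VPT for $f$. Running $S$ shows that $f$ is OBM, so $T$ has the MTP by Theorem~\ref{thm:fgrs}.

Fix a rigid state $p$ of $T$ and a state $d$ of $S$. Consider a word $u$ on which an initial run of $T$ reaches $p$ with output $x$, and $S$ reaches $d$ with output $\alpha$. We claim that $e=\alpha^{-1}x\in\FG$ depends only on $(p,d)$.

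If $T$ has a run from $p$ on a well-nested word $w$, then $uw\in\Pre$, so $S$ has a run from $d$ on $w$. Classify these pairs of runs by their last states. Within one class, a single continuation leads both transducers to acceptance, with outputs $y$ and $y'$, say. The outputs $(z,z')$ of every pair in the class then satisfy $xzy=\alpha z'y'$. Fixing one such pair $(z_0,z_0')$, we obtain
\[
e\,zz_0^{-1}\,e^{-1}=z'z_0'^{-1}.
\]
The classes do not depend on $u$. If a second value $\bar e\ne e$ occurred for $(p,d)$, every $zz_0^{-1}$ would thus lie in the cyclic centralizer of $\bar e^{-1}e$. Then $\Out(p)$ would be covered by finitely many cosets of a cyclic group, contradicting rigidity. This proves the claim.

There are finitely many pairs $(p,d)$, and $\alpha\preceq f(uv)$ whenever $uv\in\Dom(T)$. Therefore $|x\wedge f(uv)|\ge|x|-O(1)$. Take an ascending pattern with $v_2\neq\eps$, and complete its second run to an accepting one with a further output $w_5$. Iterating the loops gives
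\[
|v_1v_2^n\wedge w_1w_2^nw_3w_4^nw_5|\ge|v_1|+n|v_2|-O(1)\qquad\text{for all }n.
\]
Comparing lengths proves (A1). Letting $n$ tend to infinity proves (A2), and also (A3) when $w_2=\eps$. Finally, suppose $0<|w_2|<|v_2|$. By (A2), we may delete the prefix $w_1w_2^n$, and we find that $w_3w_4^nw_5$ and $w_2^\omega$ have a common prefix whose length tends to infinity. So $w_3w_4^\omega=w_2^\omega$, and (A3) follows from (A2).
\end{proof}

\subsection{Constructing a sequential transducer}

From now on, $T$ has the MTP and the ATP. We first find a long prefix common to all possible outputs. We then decide how many letters to emit after each input prefix. Finally, we show that a VPA can tell which letters these are.

\begin{lem}\label{lem:key}
Let $s,t$ be ascending words, and $\rho$ an anchored run on $s$ with output $x$. For $i=1,2$, let $\rho_i$ be an accepting run on a word with prefix $st$, with total output $y_i$ and with output $z_i$ on $t$. Suppose that $t=\eps$, or that $t$ ends with a well-nested factor $w$ on which both $\rho_1$ and $\rho_2$ output more than $K$ letters. Then
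\[
|y_1\wedge y_2|\ge|x|+\min(|z_1|,|z_2|)-O(1).
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:short} to the three runs on each block of $s$ in turn. This preserves their configurations and pairwise delays after $s$. It thus preserves $|y_1|-|x|$ and $\Delta(y_1,y_2)$, and hence $|y_1\wedge y_2|-|x|$. So we may assume that $s=u_0c_1u_1\cdots c_nu_n$ has blocks of length at most $B_3$. Put $D=M(B_3+1)$ and $N=|Q|^5$, and let $x_i$ be the output of $\rho_i$ on $s$.

\medskip\noindent\emph{Levels and loops.}
For $1\le j\le n$, \emph{level} $j$ opens just after $c_j$. In the input of $\rho_i$, it closes just before the matching return. Level $0$ opens at the beginning of the input and closes at its end. As $t$ is ascending, it lies inside every level.

Let $a_j$ and $b^i_j$ be the output lengths of $\rho$ and $\rho_i$ when level $j$ opens, and $e^i_j$ the output length of $\rho_i$ when it closes. Then $a_0=0$, $a_{j+1}-a_j\le D$, $|x|-a_n\le D$ and $e^i_n-b^i_n\ge|z_i|$.

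The \emph{type} of a level consists of the three states at its opening and the states of $\rho_1$ and $\rho_2$ at its closing. A \emph{loop} is a pair of levels $j<k$ of the same type. By Lemma~\ref{lem:hered}, a loop defines an ascending pattern for $\rho$ and each $\rho_i$, in which
\[
|v_2|=a_k-a_j,\qquad |w_2|=b^i_k-b^i_j,\qquad |w_4|=e^i_j-e^i_k.
\]
Every interval of levels splits into loops and fewer than $N$ unit steps: repeatedly jump to the last level of the interval that has the current type, then advance by one. Sum over such a splitting of $[0,j]$, and over one of $[j,n]$ using (A1). This gives
\begin{align}
b^i_j&\ge a_j-ND\quad\text{if no loop within $[0,j]$ is overtaking for $\rho_i$},\label{eq:pace}\\
e^i_j-b^i_j&\ge |x|-a_j+|z_i|-(N+1)D.\label{eq:room}
\end{align}

If the $a_j$ take at most $N$ values, then $|x|\le ND$. The lemma is then trivial for $t=\eps$, and follows from Lemma~\ref{lem:factor} otherwise. So assume there are more values, and choose one level for each of the $N+1$ largest. Two of these form a loop $(m,m')$ with $a_m<a_{m'}$ and $a_m\ge|x|-(N+1)D$. Let $\xi=v_1v_2^\omega$ be the infinite word that $\rho$ defines on this loop.

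\medskip\noindent\emph{Comparing each run with $\xi$.}
Call $\rho_i$ \emph{late} if some loop $(j,k)$ with $j\le m$ is overtaking for $\rho_i$. If $\rho_i$ is not late, then $b^i_m\ge|x|-O(1)$ by~\eqref{eq:pace}. Its first $b^i_m$ output letters form a prefix of $\xi$ by~\eqref{eq:lim}. Thus
\begin{equation}\label{eq:notlate}
|x_i\wedge\xi|\ge|x|-O(1)\qquad\text{if $\rho_i$ is not late.}
\end{equation}

If $\rho_i$ is late, choose such a loop $(j,k)$ with $j$ minimal, and let $w_1,w_4$ be the corresponding outputs of $\rho_i$. In the pattern of this loop, the middle part can be any run on a well-nested word between the opening and closing states of $\rho_i$ at level $j$. By (A3), the word $w_1gw_4^\omega$ is the same for all outputs $g$ of such runs. Some of these runs are obtained from $\rho_i$ by iterating the loop $(m,m')$, since $j\le m$. For those, $w_1g$ converges to $\xi$ by~\eqref{eq:lim}. Hence
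\begin{equation}\label{eq:all}
w_1\,g\,w_4^\omega=\xi\qquad\text{for all such outputs } g.
\end{equation}
In particular, the first $e^i_j$ letters of $y_i$ form a prefix of $\xi$. By minimality of $j$, we may add~\eqref{eq:pace} to~\eqref{eq:room}, and we obtain
\begin{equation}\label{eq:late}
|y_i\wedge\xi|\ge|x|+|z_i|-O(1)\qquad\text{if $\rho_i$ is late.}
\end{equation}

\medskip\noindent\emph{Conclusion.}
If $t=\eps$, or if both runs are late, the lemma follows from~\eqref{eq:notlate} and~\eqref{eq:late}. If $t\neq\eps$ and neither run is late, it follows from~\eqref{eq:notlate} and Lemma~\ref{lem:factor}.

There remains the case where $t\neq\eps$ and, say, only $\rho_1$ is late. Write $x_iz_i=X_ig_i$, where $g_i$ is the output on $w$. Call $(g_1',g_2')$ a \emph{variant} if it is the pair of outputs of two runs on a common well-nested word that have the same first and last states as $\rho_1$ and $\rho_2$ have on $w$. The factor $w$ lies inside every level. So by~\eqref{eq:all}, there is a single infinite word $\eta$ such that $X_1g_1'\eta=\xi$ for all variants.

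As $|g_1|>K$, item~2 of Lemma~\ref{lem:short} gives variants with $g_1'$ arbitrarily long. For these, $|X_1g_1'\wedge X_2g_2'|$ tends to infinity by Lemma~\ref{lem:factor}. Hence $X_2\preceq\xi$.

Now take the variant given by item~1 of Lemma~\ref{lem:short}, which has $|g_2'|\le K$. For a long enough prefix $\eta_0$ of $\eta$, we have $X_2\preceq X_1g_1'\eta_0$. The second component of
\[
\Delta(X_1g_1\eta_0,X_2g_2)=\Delta(X_1g'_1\eta_0,X_2g'_2)
\]
then has length at most $K$. With~\eqref{eq:notlate}, this gives $|y_2\wedge\xi|\ge|x_2z_2|-K\ge|x|+|z_2|-O(1)$. Together with~\eqref{eq:late} for $\rho_1$, this proves the lemma.
\end{proof}

For $u\in\Pre$, let $\kappa(u)$ be the length of the longest common prefix of the words $f(uv)$ with $uv\in\Dom(T)$. It does not decrease when $u$ is extended.

\begin{lem}\label{lem:anch}
The output lengths of two anchored runs on the same word differ by $O(1)$.
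\end{lem}
\begin{proof}
Suppose not. Then for some rigid state $p$ there are anchored runs on a common word $u$, with outputs $x$ and $x'$, such that the second ends in $p$ and $|x|-|x'|$ is arbitrarily large. Lemma~\ref{lem:key} with $t=\eps$ gives $\kappa(u)\ge|x|-O(1)$. For $z,z'\in\Out(p)$, each of $x'z$ and $x'z'$ is a prefix of some $f(uv)$. When $|x|-|x'|$ is large, both are shorter than $\kappa(u)$. So $z$ and $z'$ are comparable for $\preceq$.

Thus the infinite context-free language $\Out(p)$ consists of prefixes of one infinite word. By the pumping lemma, this word is the limit of a sequence $\alpha\beta^n\gamma\delta^n\zeta$ with $\beta\delta\neq\eps$, so it is ultimately periodic. This contradicts the rigidity of $p$.
\end{proof}

A \emph{clock} is a function $\ell:\Pre\to\mathbb N$ for which there is a deterministic VPA, with weights in $\mathbb N$ on its transitions, whose run on each $u\in\Pre$ has total weight $\ell(u)$. In the next two proofs we use that MSO can quantify over runs, and can sum bounded non-negative weights over a set of positions, either modulo a constant or up to a constant threshold.

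\begin{lem}\label{lem:clock}
There is a clock $\ell$ such that:
\begin{itemize}
\item[(C1)] $\ell(u)=|x|+O(1)$ if an anchored run on $u$ has output $x$;
\item[(C2)] $\ell(uw)=\ell(u)+|z|+O(1)$ if $w$ is well-nested and an initial run on $uw$ outputs $z$ on $w$;
\item[(C3)] $\ell(u)\le\kappa(u)$ for all $u\in\Pre$.
\end{itemize}
\end{lem}
\begin{proof}
Call a word $s$ \emph{pinned} if it has an anchored run, and let $\pin(s)$ be the least output length of such a run. The \emph{anchor} of $u\in\Pre$ is its longest pinned prefix $s$ such that the rest of $u$ is ascending. It exists because $\eps$ is pinned. Factorize the rest into blocks:
\[
u=s\,w_0c_1w_1\cdots c_kw_k .
\]
Let $m_j$ be the least number of letters output on $w_j$ by an initial run on $sw_0c_1\cdots c_jw_j$. Define
\[
\ell_0(u)=\pin(s)+\sum_{j=0}^k\max(0,m_j-K).
\]
Thus $\ell_0$ follows an anchored run when there is one, and otherwise holds back $K$ letters per block. We prove five properties of $\ell_0$ and then make it monotone.

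\medskip\noindent\emph{(a) If $v$ is ascending and $uv\in\Pre$, then $\ell_0(u)\le\ell_0(uv)$.}
Let $s$ be the anchor of $uv$. If $s\preceq u$, then $s$ is also the anchor of $u$. Passing from $u$ to $uv$ extends the last block and adds new blocks, so no term decreases. Otherwise, Lemma~\ref{lem:hered} shows that $u$ is pinned and that $\ell_0(u)=\pin(u)\le\pin(s)\le\ell_0(uv)$.

\medskip\noindent\emph{(b) $\ell_0$ satisfies (C1) and (C2).}
Property (C1) is Lemma~\ref{lem:anch}. For (C2), note that by Lemma~\ref{lem:factor} the term of a block is within $2K$ of the output length of any initial run on that block. This proves (C2) when the anchor of $uw$ is a prefix of $u$, since only the last term changes. Otherwise the anchor is $uw'$, where $w=w'w''$. Both $w'$ and $w''$ are ascending, hence well-nested. Split $z=z'z''$ accordingly. Then $\ell_0(uw)=\pin(uw')+|z''|+O(1)$. Moreover $\pin(uw')=\ell_0(u)+|z'|+O(1)$ by Lemmas~\ref{lem:hered}, \ref{lem:anch} and~\ref{lem:factor}.

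\medskip\noindent\emph{(c) There is a constant $C\geq0$ with $\ell_0\le\kappa+C$.}
Let $t=w_0c_1\cdots c_jw_j$, where $j$ is the last index with $m_j>K$. If there is no such index, let $t=\eps$. Every initial run on $st$ outputs at least $\ell_0(u)-\pin(s)$ letters on $t$. Lemma~\ref{lem:key} applies to any two accepting runs on words with prefix $st$. It gives $\kappa(u)\ge\kappa(st)\ge\ell_0(u)-O(1)$.

\medskip\noindent\emph{(d) $\ell_0$ is computed by a deterministic VPA $A$ with weights in $\mathbb Z$.}
First, $\ell_0(ua)-\ell_0(u)$ is bounded. If $a$ is internal, use (C2). If $a$ is a call, either $ua$ is pinned, and we use (C1) and Lemma~\ref{lem:hered}, or $\ell_0(ua)=\ell_0(u)$. If $a$ is a return, write $u=u'cw$ with $w$ well-nested. Then use (C2) for $cwa$ and for $w$, and the bound for the call $c$.

Next, let $N$ be a large constant. Each of $\pin(s),m_0,\dots,m_k$ is the minimum of a set of output lengths of bounded diameter, by Lemmas~\ref{lem:anch} and~\ref{lem:factor}. Its residue modulo $N$ is therefore determined by the set of residues of these lengths, and so is MSO-definable. The anchor and the conditions $m_j>K$ are MSO-definable too. Hence so is $\ell_0(u)\bmod N$, and some deterministic VPA keeps this residue in its state. As the increments are bounded and $N$ is large, the residues before and after a transition determine its weight.

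\medskip\noindent\emph{(e) If $uv\in\Pre$, then $\ell_0(u)\le\ell_0(uv)+O(1)$.}
By (a), we may assume that $v$ ends with its last unmatched return. Write $u=u'w$, where $wv$ is well-nested. Take an initial run on $u'wv$. Let $p$ be its state after $u'$, and $z$ its output on $wv$.

Choose a shortest word $u''$ that has an initial run ending in $p$ and leads $A$ to the same state as $u'$. Continue this run with the given run on $wv$, and then to acceptance by a shortest word $v'$. The words $u''$ and $v'$ range over a finite set. The run of $A$ on $wv$ is unchanged, so
\[
\ell_0(u)-\ell_0(uv)=\ell_0(u''w)-\ell_0(u''wv).
\]
By (c) and (C2), $\ell_0(u''w)\le|f(u''wvv')|+C=|z|+O(1)=\ell_0(u''wv)+O(1)$.

\medskip
Finally, put
\[
\ell(u)=\max\Big(0,\ \max_{u'\preceq u}\ell_0(u')-C\Big).
\]
This function is non-decreasing along prefixes and vanishes on $\eps$. It satisfies (C3) by (c). By (e), $\ell-\ell_0$ is bounded, so (C1) and (C2) carry over. Since $\ell(ua)=\max(\ell(u),\ell_0(ua)-C)$, the automaton $A$ can maintain $\ell-\ell_0$ in its state. Hence $\ell$ is a clock.
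\end{proof}

\begin{prop}\label{prop:suf}
If $T$ has the MTP and the ATP, then it is sequentializable.
\end{prop}
\begin{proof}
Let $\ell$ be the clock of Lemma~\ref{lem:clock}. By (C3), all the words $f(uv)$ have the same prefix $\alpha(u)$ of length $\ell(u)$. We build a sequential VPT whose output after $u$ is $\alpha(u)$.

Fix $j\ge0$. Consider an accepting run $\rho$ with output $y$, and a prefix $u$ of its input such that $k=\ell(u)-j$ is positive. We claim that the letter $y[k]$ is MSO-definable from the input, $\rho$ and the end of $u$. Write $o(u')$ for the output length of $\rho$ on a prefix $u'$. Let $P$ witness the almost periodicity of $\Out(p)$ for all non-rigid states $p$.

If $\rho$ is anchored on $u$, then $k-o(u)$ is bounded by (C1). It is therefore determined by counting $\ell$ and $o$ modulo a large constant. An output letter at a given bounded offset from $o(u)$ is MSO-definable, so the claim holds in this case.

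Otherwise, list by increasing length the prefixes of $u$ after which the rest of $u$ is ascending. The list starts with $\eps$ and ends with $u$. Consecutive entries differ by a call or by a well-nested word. Let $u^-$ be the first entry on which $\rho$ is not anchored. Let $u^+$ be the shortest prefix of the input that extends $u$ and has the form $u^-w$ with $w$ well-nested. Both positions are MSO-definable.

Apply (C1) to the entry preceding $u^-$. Pass to $u^-$ using (C2) or the bounded weight of a call, and then to $u^+$ using (C2). This gives a constant $H$ such that
\[
|\ell(u^-)-o(u^-)|\le H,\qquad|\ell(u^+)-o(u^+)|\le H.
\]
The differences $\ell(u)-\ell(u^-)$ and $\ell(u^+)-\ell(u)$ are sums of non-negative weights, so MSO can compare them with $H+j+P$. If one of them is at most this threshold, then $k-o(u^-)$ or $k-o(u^+)$ is bounded, and we conclude as before. If both exceed it, then
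\[
o(u^-)+P<k\le o(u^+)-P .
\]
The output of $\rho$ on $w$ belongs to $\Out(p)$ for a non-rigid state $p$, and $k$ lies in its periodic part. So $y[k]=y[k']$, where $k'$ is the least integer greater than $o(u^-)+P$ that is congruent to $k$ modulo $P$. The offset $k'-o(u^-)$ is bounded, and is obtained by counting modulo $P$. This proves the claim.

The letter $y[k]$ equals $\alpha(u)[\ell(u)-j]$, whatever the run and the continuation. Quantify existentially over $\rho$, and let $\#$ be a fresh internal symbol. For each letter $b$, the words $u\#v$ with $uv\in\Dom(T)$ and $\alpha(u)[\ell(u)-j]=b$ then form a regular set. By closure under prefixes, so do the words $u\in\Pre$ with $\alpha(u)[\ell(u)-j]=b$.

For $u\in\Dom(T)$, the word $\alpha(u)^{-1}f(u)$ has bounded length by (C2). This length is found by modular counting, and the word is a suffix of the output of any accepting run on $u$. So it is MSO-definable as well.

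Let $E$ be the largest weight of the clock. Taking a product, we obtain a deterministic VPA for $\Dom(T)$ that runs the clock, and whose state after $u\in\Pre$ determines the last $E$ letters of $\alpha(u)$ (or all of them, if there are fewer). When $u\in\Dom(T)$, the state also determines $\alpha(u)^{-1}f(u)$, which we take as the final output $\Psi$. On a transition of weight $e$, output the last $e$ letters recorded in the target state. By induction, the output after $u\in\Pre$ is $\alpha(u)$. This sequential VPT defines $f$.
\end{proof}

\section{Conclusion and Remarks}

For functional VPTs, membership in each class of the hierarchy
\[
\text{BM}\subsetneq\text{sequentializable}\subsetneq\text{OBM}\subsetneq\text{HBM}
\]
is \ptime-complete. The two middle classes admit the same linear space bound, and the ATP is exactly what separates them.

\subsection*{Further Directions}
We have not optimized constants. The degree of the polynomial in Proposition~\ref{prop:eq} is very large, so a practical test remains to be found. Our bound on the constant $B$ in Theorem~\ref{thm:linear} is doubly exponential in the size of $T$, whereas the constant in the quadratic bound of~\cite{FGRS} is singly exponential. We also leave open the worst-case size of a smallest sequential VPT equivalent to a given sequentializable one.

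\begin{thebibliography}{99}
\small
\bibitem{AM09} R.~Alur and P.~Madhusudan. Adding nesting structure to words. \emph{J. ACM} 56(3), 2009.

\bibitem{BCPS03} M.-P.~B\'eal, O.~Carton, C.~Prieur and J.~Sakarovitch. Squaring transducers: an efficient procedure for deciding functionality and sequentiality. \emph{Theor. Comput. Sci.} 292(1), 2003.

\bibitem{BP16} A.~Boiret and R.~Palenta. Deciding equivalence of linear tree-to-word transducers in polynomial time. In \emph{DLT}, 2016. arXiv:1606.03758.

\bibitem{CRT15} M.~Caralp, P.-A.~Reynier and J.-M.~Talbot. Trimming visibly pushdown automata. \emph{Theor. Comput. Sci.} 578, 2015.

\bibitem{Cho77} C.~Choffrut. Une caract\'erisation des fonctions s\'equentielles et des fonctions sous-s\'equentielles en tant que relations rationnelles. \emph{Theor. Comput. Sci.} 5(3), 1977.

\bibitem{EMS16} J.~Engelfriet, S.~Maneth and H.~Seidl. Look-ahead removal for total deterministic top-down tree transducers. \emph{Theor. Comput. Sci.} 616, 2016.

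\bibitem{FGRS} E.~Filiot, O.~Gauwin, P.-A.~Reynier and F.~Servais. Streamability of nested word transductions. \emph{Log. Methods Comput. Sci.} 15(2), 2019. arXiv:1707.00527.

\bibitem{FRRST10} E.~Filiot, J.-F.~Raskin, P.-A.~Reynier, F.~Servais and J.-M.~Talbot. Properties of visibly pushdown transducers. In \emph{MFCS}, 2010.

\bibitem{LLS20} R.~L\"obel, M.~Luttenberger and H.~Seidl. Equivalence of linear tree transducers with output in the free group. In \emph{DLT}, 2020. arXiv:2001.03480.

\bibitem{Loh06} M.~Lohrey. Word problems and membership problems on compressed words. \emph{SIAM J. Comput.} 35(5), 2006.

\bibitem{LS77} R.~C.~Lyndon and P.~E.~Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.

\bibitem{MS20} S.~Maneth and H.~Seidl. When is a bottom-up deterministic tree translation top-down deterministic? In \emph{ICALP}, 2020. Extended version: arXiv:2503.21329.

\bibitem{Pla94} W.~Plandowski. Testing equivalence of morphisms on context-free languages. In \emph{ESA}, 1994.

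\bibitem{SMK18} H.~Seidl, S.~Maneth and G.~Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. \emph{J. ACM} 65(4), 2018.

\bibitem{SLLN09} S.~Staworko, G.~Laurence, A.~Lemay and J.~Niehren. Equivalence of deterministic nested word to word transducers. In \emph{FCT}, 2009.

\bibitem{WK95} A.~Weber and R.~Klemm. Economy of description for single-valued transducers. \emph{Inf. Comput.} 118(2), 1995.
\end{thebibliography}

\end{document}
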